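# A short proof of the Eremenko–Kulikov–Sodin theorem on functions omitting three values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eremenko, Kulikov and Sodin showed that a logarithmic integral decides whether all meromorphic functions omitting three values in $\{y>-m(x)\}$ are of bounded type in the upper half-plane. We prove both directions in a few lines each, from textbook facts. The harder direction reduces to one application of Koebe's one-quarter theorem. The proof works for every simply connected proper subdomain of the plane that contains the closed half-plane.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane, and put $\log^- t=\max(0,-\log t)$. A meromorphic function is of *bounded type* in a domain if it is a quotient of two bounded holomorphic functions there.

**Theorem 1** (Eremenko, Kulikov, Sodin [EKS]). *Let $m:\mathbb R\to(0,\infty)$ be even, continuous, and non-increasing on $[0,\infty)$. Put*
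$$\mathbb H(-m)=\{x+iy: y>-m(x)\},\qquad I(m)=\int_1^\infty\frac{\log^- m(t)}{t^2}\,dt .$$

*(a) If $I(m)<\infty$, then every meromorphic function in $\mathbb H(-m)$ that omits three distinct values is of bounded type in $\mathbb H$.*

*(b) If $I(m)=\infty$, then some meromorphic function in $\mathbb H(-m)$ omits three distinct values and is not of bounded type in $\mathbb H$.*

### Previous work

To my knowledge, the only earlier proof is the one in [EKS]. It first replaces $m$ by a regularized function and controls the Riemann map up to the boundary by Kellogg's theorem. Part (a) then follows from the Lehto–Virtanen bound on the spherical derivative and the theory of Nevanlinna's half-plane characteristic.

For (b), the example in [EKS] is the modular function $\lambda$ composed with a Riemann map. The key estimate is
$$\int_0^2\log^+|\lambda(x+iy)|\,dx\ge c\log(1/y),$$
proved by counting points of an $\mathrm{SL}_2(\mathbb Z)$-orbit. It is transferred to a curved boundary by monotonicity properties of the Riemann map, a second regularization, and harmonic measure estimates.

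Later, He and Zhang [HZ] and Tang et al. [T] answered a question going back to Nevanlinna. They constructed functions meromorphic in the whole plane that omit three values in $\mathbb H$ and are not of bounded type there. Their proofs that bounded type fails also rest on orbit counting.

### What is new

The proof below needs no regularization, boundary regularity of conformal maps, characteristic functions, harmonic measure estimates, or counting. It also gives a more general theorem, in which the boundary need not be symmetric, monotone, or even a graph. For measurable $f\ge0$ on $\mathbb R$, write
$$L(f)=\int_{\mathbb R}\frac{\log^- f(x)}{1+x^2}\,dx .$$

**Theorem 2.** *Let $\Omega\subsetneq\mathbb C$ be a simply connected domain containing $\mathbb H\cup\mathbb R$. Let $W$ be any conformal map of $\Omega$ onto $\mathbb H$, and put $d(z)=\operatorname{dist}(z,\mathbb C\setminus\Omega)$. The following are equivalent.*

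*(i) $L(d)<\infty$.*

*(ii) Every meromorphic function in $\Omega$ that omits three distinct values is of bounded type in $\mathbb H$.*

*(iii) The function $\lambda\circ W$ is of bounded type in $\mathbb H$.*

### Classical facts used

Besides the Riemann mapping theorem, Harnack's inequality, the Poisson integral and the maximum principle, we use three facts.

**(A) The modular function** ([A, Ch. 7, §§3.4–3.5], [D, (23.15.6)]). For $\tau\in\mathbb H$ let
$$\theta_2(\tau)=\sum_{n\in\mathbb Z}e^{\pi i(n+1/2)^2\tau},\qquad \theta_3(\tau)=\sum_{n\in\mathbb Z}e^{\pi i n^2\tau}.$$
These functions have no zeros, and $\lambda=\theta_2^4/\theta_3^4$ is a holomorphic covering map of $\mathbb H$ onto $\mathbb C\setminus\{0,1\}$.

**(B) Koebe's theorem** ([R, Theorem 14.14]). If $\psi$ is univalent in the disc $|w-a|<r$, then its image contains the disc with centre $\psi(a)$ and radius $r|\psi'(a)|/4$.

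**(C) Boundary values of bounded functions** ([G, Ch. II]). If $g\not\equiv0$ is bounded and holomorphic in $\mathbb H$, then $g(x)=\lim_{y\downarrow0}g(x+iy)$ exists for almost every $x$, and $L(|g|)<\infty$.

By (A), the function $\lambda\circ W$ omits $0,1,\infty$, so (ii) implies (iii). Sections 2 and 3 prove the other two implications, and Section 4 deduces Theorem 1.

## 2. Proof that (iii) implies (i)

The function $F=\lambda\circ W$ is a holomorphic covering map of $\Omega$ onto $\mathbb C\setminus\{0,1\}$. In particular, $F'$ has no zeros.

Fix $z\in\Omega$. The open disc with centre $F(z)$ and radius $r=\min(|F(z)|,|1-F(z)|)$ avoids $0$ and $1$. Hence $F$ has an inverse branch $\psi$ on this disc with $\psi(F(z))=z$. This branch is univalent and takes its values in $\Omega$, so (B) gives $r/|F'(z)|\le4d(z)$. Multiplying by $\max(|F(z)|,|1-F(z)|)\le1+|F(z)|$, we obtain
$$\left|\frac{F(z)(1-F(z))}{F'(z)}\right|\le4\,d(z)\,\bigl(1+|F(z)|\bigr).\tag{1}$$

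Suppose that $F=P/Q$ in $\mathbb H$, where $P,Q$ are holomorphic, $|P|,|Q|\le1$, and $Q\not\equiv0$. The function
$$g(z)=\frac{Q(z)}{z+i}\cdot\frac{F(z)(1-F(z))}{8F'(z)}$$
is holomorphic in $\mathbb H$ and is not identically zero. Since $|Q|(1+|F|)=|Q|+|P|\le2$, inequality (1) gives
$$|g(z)|\le\frac{d(z)}{|z+i|},\qquad z\in\mathbb H .$$
Now $d$ is continuous, $d(z)\le d(0)+|z|$, and $|z+i|\ge\max(1,|z|)$ in $\mathbb H$. Therefore $g$ is bounded, and $|g(x)|\le d(x)$ for almost every real $x$. By (C),
$$L(d)\le L(|g|)<\infty.\qquad\blacksquare$$

## 3. Proof that (i) implies (ii)

Let $F$ be a non-constant meromorphic function in $\Omega$ omitting three values. Post-composition with a Möbius map preserves bounded type, so we may assume that these values are $0,1,\infty$. Since $\Omega$ is simply connected, (A) gives $F=\lambda\circ\varphi$ for some holomorphic $\varphi:\Omega\to\mathbb H$. The function $v=\operatorname{Im}\varphi$ is positive and harmonic in $\Omega$.

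**Step 1: $L(v)<\infty$.** For $z\in\mathbb H$ put $s=|z-i|/|z+i|$. Harnack's inequality, transferred from the unit disc to $\mathbb H$, gives
$$\frac{v(z)}{v(i)}\ge\frac{1-s}{1+s}\ge\frac{1-s^2}{4}=\frac{\operatorname{Im}z}{|z+i|^2}.$$
Let $x\in\mathbb R$ and $\delta=\min(1,d(x))$. Apply Harnack's inequality in the disc $|z-x|<\delta$, which lies in $\Omega$, and then the last estimate:
$$v(x)\ge\frac13\,v\Bigl(x+\frac{i\delta}{2}\Bigr)\ge\frac{v(i)}{6}\cdot\frac{\delta}{x^2+4}.$$
Thus $\log^-v(x)\le\log^-d(x)+\log(x^2+4)+\text{const}$, and (i) gives $L(v)<\infty$.

**Step 2: there is a zero-free holomorphic $g$ in $\mathbb H$ with $|g|\le\min(1,v)$.** By Step 1, the continuous function $\log^-v(x)$ has a Poisson integral $u\ge0$ in $\mathbb H$. Put $g=e^{-u-i\tilde u}$, where $\tilde u$ is a harmonic conjugate of $u$. Then $|g|\le1$, and $|g(z)|\to\min(1,v(x))$ as $z\to x\in\mathbb R$.

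The function $|g|-v$ is therefore subharmonic, bounded above, and has non-positive boundary values on $\mathbb R$. Apply the maximum principle to $|g|-v-\varepsilon\log|z+i|$ and let $\varepsilon\downarrow0$. This gives $|g|\le v$ in $\mathbb H$.

**Step 3: the quotient.** In each theta series, the one or two largest terms have modulus at most $1$. Comparing the remaining terms with an integral, we get
$$|\theta_j\circ\varphi|\le2+\int_{\mathbb R}e^{-\pi t^2v}\,dt=2+v^{-1/2},\qquad j=2,3 .$$
Since $|g|\le\min(1,v)\le v^{1/2}$, both functions $g\cdot(\theta_j\circ\varphi)$ are bounded by $3$ in $\mathbb H$. Hence
$$F=\frac{\bigl(g\cdot(\theta_2\circ\varphi)\bigr)^4}{\bigl(g\cdot(\theta_3\circ\varphi)\bigr)^4}$$
is of bounded type in $\mathbb H$. This completes the proof of Theorem 2. $\blacksquare$

## 4. Proof of Theorem 1

The domain $\Omega=\mathbb H(-m)$ contains $\mathbb H\cup\mathbb R$ and is not the whole plane. It is simply connected, since $x+iy\mapsto x+i(y+m(x))$ maps it homeomorphically onto $\mathbb H$. For real $x$,
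$$\min\bigl(1,m(|x|+1)\bigr)\le d(x)\le m(x).$$
The upper bound holds because $x-im(x)\notin\Omega$. The lower bound holds because $m\ge m(|x|+1)$ on $[x-1,x+1]$. Consequently,
$$I(m)\le L(m)\le L(d)\le2\int_1^\infty\frac{\log^-m(t)}{1+(t-1)^2}\,dt\le4I(m).$$

If $I(m)<\infty$, then (i) holds, and (ii) is statement (a). If $I(m)=\infty$, then (i) fails, and so does (iii). The function $\lambda\circ W$ then omits $0,1,\infty$ in $\mathbb H(-m)$ and is not of bounded type in $\mathbb H$. This is (b). $\blacksquare$

## 5. Remarks

**Why the logarithmic integral appears.** The authors of [EKS] describe its appearance as a surprise. The proof above traces it to the following criterion.

*Let $D$ be any plane domain and let $\varphi:D\to\mathbb H$ be holomorphic. Then $\lambda\circ\varphi$ is of bounded type in $D$ if and only if some holomorphic $g\not\equiv0$ satisfies $|g|\le\min(1,\operatorname{Im}\varphi)$ in $D$.*

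Sufficiency is Step 3 of Section 3. For necessity, write $\lambda\circ\varphi=P/Q$ with $|P|,|Q|\le1$, and take
$$g=\frac{Q}{\varphi+i}\cdot\Bigl(\frac{\lambda(1-\lambda)}{8\lambda'}\circ\varphi\Bigr).$$
The proof of (1) uses only the covering property, so (1) also holds for $\lambda$ on $\mathbb H$, with $d(z)=\operatorname{Im}z$. It gives $|g|\le\operatorname{Im}\varphi/|\varphi+i|\le\min(1,\operatorname{Im}\varphi)$, as required.

The logarithmic integral thus plays its usual role: it decides how small a non-zero bounded holomorphic function can be on the boundary.

**Sources of the ideas.** The choice of $\lambda\circ W$ as the example is from [EKS]. Applying Koebe's theorem to inverse branches of a covering is a standard device; see, for instance, [EL]. The expression $F'/(F(1-F))$ is familiar from proofs of Nevanlinna's second main theorem. The function $g$ in Section 3 is the classical outer function of Szegő.
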